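\documentclass{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}{\Large\bf Genus $2$ mutants from braid commutators}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Morton and Ryder showed by computer that genus $2$ mutant knots can have different Kauffman polynomials, can have Homfly polynomials which differ when $v=s^3$, and can differ in a Vassiliev invariant of degree $7$. We give an explicit pair with all three properties, and a short proof by hand. No knot polynomial is calculated: the leading term of each difference is the squared length of a non-zero polynomial in two matrices.
\end{abstract}

\section{Introduction}

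Genus $2$ mutation goes back to Ruberman \cite{R}, and its handlebody form to Cooper and Lickorish \cite{CL}. It preserves the Jones polynomial. Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite \cite{DGST} found a $75$-crossing knot whose Homfly polynomial it changes, and asked whether it can change the Kauffman polynomial.

Morton and Ryder \cite{MR} proved that it can. They found a pair of $55$-crossing mutants with different Kauffman polynomials, with Homfly polynomials that remain different when $v=s^3$, and with different Vassiliev invariants of degree $7$. Their proof rests on a machine calculation of the two Homfly polynomials.

Here we obtain the same three conclusions for one explicit pair, in theorem \ref{main}, without a machine. We let the handlebody follow a commutator of pure braids. The first term in the difference of the Homfly polynomials is then a derivative of a trace, and we choose the commutator to make this derivative a sum of squares. The argument also explains the factor $N(N^2-1)(N^2-4)(N^2-9)$ which appears in the output of \cite{MR}. Our knots are much larger than those of \cite{MR}, and we do not recover the calculations for their particular diagrams.

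From \cite{MR} we borrow the use of Lickorish's theorem on constant terms, and the choice of three strings in one handle and two in the other. Theorem \ref{lead} is a form of the $gl(N)$ weight system \cite{BN}. The use of braid commutators is due to Stanford \cite{S}, and our way of closing a braid is adapted from \cite{MS}. The closest earlier idea is that of Duzhin and Karev \cite{DK}, who detect the orientation of $2$-string links by a wheel with seven legs. Our braid $\beta$ realises their wheel, and formula (\ref{wheel}) is their evaluation of it, restricted to traceless matrices.

\section{The general setting}

Let $S$ be a square in the plane with two nested ribbons, each running from its top edge to its bottom edge, drawn symmetrically about the horizontal axis. Its thickening is a genus $2$ handlebody $W$, and the $\pi$-rotation about the axis is the hyperelliptic involution $\tau$.

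Let $F$ be a $2$-tangle whose arcs join each bottom point to the top point on the same side. Tying the ribbons along the arcs of $F$ gives an embedding of $W$ in ${\bf R}^3$. Write $F(L)$ for the image of a link $L\subset W$. The links $F(L)$ and $F(\tau L)$ are \emph{genus $2$ mutants}. All framings are blackboard framings.

We draw oriented links $L$ on $S$ with all their crossings in the square. Each component then spells a cyclic word, in which $y$ records a passage along the left arc of $F$ and $x$ a passage along the right arc. The rotation $\tau$ inverts each letter. Hence $-\tau L$, which is $\tau L$ with its orientation reversed, spells the words of $L$ backwards. Fix any knot diagram $C$ on $S$ which spells
\[x^2yx^{-1}y^{-1}.\]
The knots $F(C)$ and $F(\tau C)$ have the same writhe. Indeed $\tau$ preserves the signs of crossings in the square, while a crossing of $F$ contributes its sign times a product of two exponent sums, both of which are negated by $\tau$.

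\subsection{Tangles from pure braids}

Let $b$ be a pure braid on strings $0,\dots,11$. Join neighbouring ends by cups and caps without crossings, so that the left arc runs up string $0$, down $1$, up $2$, down $3$ and up $4$, and the right arc runs in the same way through $5,\dots,11$. Call the resulting tangle $F_b$, and put
\[K_b=F_b(C),\qquad K'_b=F_b(\tau C).\]

Braid words are read upwards, and $\sigma_i$ crosses positions $i-1$ and $i$. Put
\[c_i=\sigma_1\cdots\sigma_{i-1}\,\sigma_i^{\pm2}\,\sigma_{i-1}^{-1}\cdots\sigma_1^{-1},\]
with the sign chosen so that the oriented strings $0$ and $i$ have linking number $+1$. Write $[b,b']=bb'b^{-1}b'^{-1}$ and $[b_1,\dots,b_n]=[b_1,[b_2,\dots,b_n]]$. Our examples come from the two braids
\begin{align*}
\beta&=[c_5,c_2,c_6,c_7,c_8,c_3,c_1]\,[c_3,c_8,c_7,c_6,c_2,c_5,c_1]^{-1},\\
\gamma&=[c_5,c_6,c_7,[c_8,c_1],[c_9,c_{10},c_2]].
\end{align*}

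\section{The Homfly polynomials of the mutants}

The framed Homfly polynomial $H$ satisfies $H(L_+)-H(L_-)=zH(L_0)$, where $z=s-s^{-1}$. A positive curl contributes a factor $v^{-1}$, and a trivial circle a factor $\delta=(v^{-1}-v)/z$. For a knot $K$ of writhe $\omega$ the usual Homfly polynomial is
\[P_K=v^{\omega}\delta^{-1}H(K)=P_0(v)+P_2(v)z^2+P_4(v)z^4+\cdots.\]

For an integer $N\ge1$ put $s=e^{h/2}$ and $v=s^{-N}$. Since $P_K$ is even in $z$, this carries the same information as the substitution $v=s^N$. We have $z=h+O(h^3)$ and $\delta=N+O(h^2)$. Crossing changes have no effect modulo $h$, so a link with $r$ components has $H=N^r+O(h)$.

We quote two standard facts. The coefficient of $h^n$ in $P_K$ is a Vassiliev invariant of degree at most $n$ \cite{BL}. The constant term in $z$ of the Kauffman polynomial of $K$, in the variables $a,z$, is $P_0(v)$ with $v^2=-a^{-2}$ \cite{L}.

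\subsection{The leading term}

For a link $L$ on $S$ put
\[D_L(b)=H(F_b(L))-H(F_b(\tau L)),\]
and extend $D_L$ linearly to the group ring of the pure braid group. Let $I$ be the ideal spanned by the elements $b-1$. For the trivial braid $\tau$ is a rotation of space, so $D_L(1)=0$ and $D_L(b)=D_L(b-1)$.

Suppose that $L$ spells the words $w_1,\dots,w_r$. For $x,y\in GL(N)$ put
\begin{align*}
g_L(x,y)&=\prod_k\tr w_k-\prod_k\tr w_k^{\rm rev},\\
f_L(x,y)&=\tfrac12\big(g_L(x,y)-g_L(x^{-1},y^{-1})\big),
\end{align*}
where $w^{\rm rev}$ is $w$ spelt backwards. Attach a matrix $m_j$ to string $j$, and regard $f_L$ as a function of these matrices by setting $y=m_0\cdots m_4$ and $x=m_5\cdots m_{11}$. Let $\partial^j_E$ be the operator which replaces $m_j$ by $m_je^{tE}$ and differentiates at $t=0$. Then $[\partial^j_E,\partial^j_{E'}]=\partial^j_{[E,E']}$, and operators on different strings commute. Put
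\[T_i=\sum_E\partial^0_E\,\partial^i_E,\]
where $E$ runs over a basis of the Hermitian matrices, orthonormal for the form $\tr(EE')$. Derivatives of $f_L$ will always be evaluated with all $m_j=1$.

\begin{theorem}\label{lead}
On $I^n$ we have $D_L=O(h^n)$. For distinct $i_1,\dots,i_n$,
\[D_L\big((c_{i_1}-1)\cdots(c_{i_n}-1)\big)=h^n\,T_{i_1}\cdots T_{i_n}f_L+O(h^{n+1}).\]
\end{theorem}

\begin{proof}
A pure braid can be undone by crossing changes, so $I^n$ is spanned by alternating sums over the changes of $n$ crossings. A crossing of the braid becomes a grid of crossings in $F_b(L)$, one for each pair of letters passing through it. Changing these one at a time gives $z$ times a signed sum of smoothings. Doing so at $n$ crossings gives $z^n$ times a signed sum of links, which proves the first statement.

The element $c_i-1$ is a positive minus a negative crossing of strings $0$ and $i$. The sign attached to a pair of letters is therefore the product of their exponents. By the Leibniz rule, $T_i$ acts on $\prod\tr w_k$ by choosing the same pairs of letters, with the same signs, and inserting $E$ at the two places. The identities
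\[\sum_E\tr(AEBE)=\tr A\,\tr B,\qquad \sum_E\tr(AE)\tr(BE)=\tr(AB)\]
reconnect the words just as smoothing does. At the identity each trace is $N$, matching the factor $N$ for each component. So $L$ contributes $T_{i_1}\cdots T_{i_n}\prod\tr w_k$ to the coefficient of $h^n$.

Finally, $H$ is unchanged when all orientations are reversed. Thus $2D_L$ is the value of $H\circ F_b$ on $(L-(-\tau L))-(\tau L-(-L))$, and the words of these four links give $2f_L$.
\end{proof}

If $b-1\in I^m$ and $b'-1\in I^n$ then
\begin{align}
bb'-1&\equiv(b-1)+(b'-1) &&\bmod I^{m+n},\label{add}\\
[b,b']-1&\equiv(b-1)(b'-1)-(b'-1)(b-1) &&\bmod I^{m+n+1}.\notag
\end{align}
So if $b=\Lambda(c_{i_1},\dots,c_{i_n})$ is an iterated commutator of $n\ge2$ distinct generators, then $b-1\in I^n$. The coefficient of $h^n$ in $D_L(b)$ is found by applying to $f_L$ the corresponding Lie bracket
\begin{equation}\label{bracket}
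\Lambda(T_{i_1},\dots,T_{i_n})=\sum_{E_1,\dots,E_n}\partial^0_{\Lambda(E_1,\dots,E_n)}\,\partial^{i_1}_{E_1}\cdots\partial^{i_n}_{E_n}.
\end{equation}
A scalar $E_k$ contributes nothing here. From now on we may therefore sum over an orthonormal basis of the \emph{traceless} Hermitian matrices.

\subsection{Polynomials in two matrices}

Let $X,Y$ be traceless $N\times N$ matrices, with coordinates $\tr(EX)$ and $\tr(EY)$. For homogeneous polynomials $p,q$ of the same degree in these coordinates, let $\langle p,q\rangle$ be the result of applying $p$ to $q$ as a differential operator with constant coefficients. This is the Fischer pairing. Distinct monomials are orthogonal, and each pairs with itself to a positive integer. Hence
\begin{equation}\label{norm}
\langle p,p\rangle<0\quad\text{if $p\ne0$ and $p$ is purely imaginary on Hermitian $X,Y$.}
\end{equation}

Consider a sum of products of $d$ operators $\partial^j_E$ with traceless $E$. Its \emph{symbol} $p$ is obtained by replacing $\partial^j_E$ with $\tr(EY)$ for $j\le4$ and with $\tr(EX)$ for $j\ge5$. Suppose that $f(e^X,e^Y)$ has no terms of degree below $d$, and write $f^{(d)}$ for its part of degree $d$. Then \emph{the operator takes the value $\langle p,f^{(d)}\rangle$ on $f$}. This is because $\prod e^{t_kE_k}=\exp(\sum t_kE_k+\cdots)$, and the omitted terms affect $f$ only in degrees above $d$.

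A cyclic word of length at most $5$ in $X$ and $Y$ is equal to its reverse, since one of the letters occurs at most twice. So $g_L(e^X,e^Y)$ has no terms of degree below $6$. Its odd part $f_L(e^X,e^Y)$ then has none of degree below $7$.

To find the first term for our curve $C$, write
\[\{A,A';B,B'\}=\tr(ABA'B')-\tr(A'BAB').\]
We use this only when $A$ commutes with $A'$ and $B$ with $B'$. It is then alternating in each pair, and vanishes if any entry is the identity. Put
\[q_j=\{X,X^j;Y,Y^2\}.\]
For Hermitian $X,Y$ complex conjugation exchanges the two traces, so $q_j$ is purely imaginary.

We have $g_C=\{x^2,x^{-1};y,y^{-1}\}$. Modulo the identity and terms of degree at least $5$,
\[e^{2X}\wedge e^{-X}=3X\wedge X^2+X\wedge X^3,\qquad e^Y\wedge e^{-Y}=Y\wedge Y^2.\]
Therefore
\begin{equation}\label{f7}
f_C^{(7)}=q_3.
\end{equation}

For $N\le3$ the Cayley--Hamilton theorem makes $X^3$ a combination of $1$ and $X$, so $q_3=0$. For $N\ge4$ we have $q_3\neq0$: it takes the value $6$ when $X={\rm diag}(0,1,2,-3,0,\dots,0)$ and $Y$ is the sum of matrix units $e_{12}+e_{23}+e_{31}$.

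\subsection{Kauffman polynomials and Vassiliev invariants}

\begin{theorem}\label{kauffman}
The genus $2$ mutants $K_\beta$ and $K'_\beta$ have different Homfly and Kauffman polynomials, and differ in a Vassiliev invariant of degree $7$.
\end{theorem}

\begin{proof}
Apply (\ref{bracket}) to the two commutators in $\beta$, and put $M=\ad E_1\cdots\ad E_6$. The second commutator involves the reversed product, which is the transpose of $M$ for the trace form. By (\ref{add}), the operator for $\beta$ is
\[\sum_{E_1,\dots,E_6}\ \sum_E\big(\partial^0_{ME}\partial^1_E-\partial^0_E\partial^1_{ME}\big)\,
\partial^5_{E_1}\partial^2_{E_2}\partial^6_{E_3}\partial^7_{E_4}\partial^8_{E_5}\partial^3_{E_6}.\]
Since $f_L$ depends on $m_0$ and $m_1$ only through $m_0m_1$, the factor in parentheses acts as $\partial^0_{[ME,E]}$. This leaves products of seven operators. As $\sum_E\tr(Y[ME,E])$ is the trace $\Tr(\ad Y\,M)$ of a linear map on matrices, their symbol is
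\begin{equation}\label{wheel}
\Tr\big(\ad X\,\ad Y\,(\ad X)^3(\ad Y)^2\big)=Nq_3.
\end{equation}
To check (\ref{wheel}), write each $\ad$ as left minus right multiplication, and note that the map $Z\mapsto AZB$ has trace $\tr A\,\tr B$. The two terms with all seven letters on one side give $Nq_3$. Terms with a single letter on one side vanish, because $X$ and $Y$ are traceless. In every other term both words have length at most $5$, so they can be reversed without changing their traces. Such a term cancels against the one with the sides exchanged, since $7$ is odd.

It follows that, for every link $L$,
\begin{equation}\label{beta}
D_L(\beta)=N\langle q_3,f_L^{(7)}\rangle\,h^7+O(h^8).
\end{equation}
Our two knots have the same writhe, so (\ref{f7}) gives
\[P_{K_\beta}-P_{K'_\beta}=\langle q_3,q_3\rangle\,h^7+O(h^8).\]
By (\ref{norm}) this coefficient is non-zero for $N\ge4$. This proves the statements about the Homfly polynomial and Vassiliev invariants.

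Now the coefficient of $h^7$ in $\sum_jP_{2j}(e^{-Nh/2})z^{2j}$ is an odd polynomial in $N$ of degree at most $7$, and only $P_0$ contributes to its term in $N^7$. For the difference of our knots this polynomial vanishes at $N=1,2,3$ but not at $N=4$. It must therefore be
\[\kappa N(N^2-1)(N^2-4)(N^2-9),\qquad\kappa\ne0.\]
So the two knots have different $P_0(v)$, and hence different Kauffman polynomials.
\end{proof}

\subsection{The substitution $v=s^3$}

\begin{theorem}\label{sl3}
For $N=3$ we have $D_C(\gamma)=\lambda h^8+O(h^9)$ with $\lambda\neq0$. Hence the Homfly polynomials of $K_\gamma$ and $K'_\gamma$ differ when $v=s^3$.
\end{theorem}

\begin{proof}
For $x\in SL(3)$ the Cayley--Hamilton theorem reads $x^2=(\tr x)x-\tr x^{-1}+x^{-1}$. So $g_C=(\tr x)\{x,x^{-1};y,y^{-1}\}$, and
\[f_C=\tfrac12(\tr x-\tr x^{-1})\,\{x,x^{-1};y,y^{-1}\}.\]
The lowest term of $f_C(e^X,e^Y)$ is thus $\frac16R$, where $R=\tr(X^3)\,q_2$ has degree $9$.

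Put $Y_k=(\ad X)^kY$. The operator (\ref{bracket}) for $\gamma$ consists of products of nine operators, and has symbol
\[p=\tr\big(Y(\ad X)^3[Y_1,Y_2]\big)=-\tr([Y_1,Y_2]Y_3).\]
We claim that $p=9R$. Both sides are invariant under conjugation, so it is enough to take $X={\rm diag}(x_1,x_2,x_3)$ and $Y=(y_{ab})$. Put
\[d_1=x_1-x_2,\quad d_2=x_2-x_3,\quad d_3=x_3-x_1,\quad \eta=y_{12}y_{23}y_{31}-y_{21}y_{32}y_{13}.\]
The matrix $Y_k$ has entries $(x_a-x_b)^ky_{ab}$, which vanish on the diagonal. Hence
\[p=-\det(d_i^{\,k})_{i,k=1}^3\,\eta=-d_1d_2d_3(d_2-d_1)(d_3-d_1)(d_3-d_2)\,\eta=27x_1x_2x_3\,d_1d_2d_3\,\eta,\]
using $x_1+x_2+x_3=0$. On the other hand $\tr X^3=3x_1x_2x_3$, and
\[q_2=\sum_{a,b,c}(x_ax_b^2-x_a^2x_b)\,y_{ab}y_{bc}y_{ca}=d_1d_2d_3\,\eta,\]
because the terms with a repeated index cancel. This proves the claim, and shows that $R\ne0$. As $R$ is purely imaginary on Hermitian matrices, $\lambda=\frac32\langle R,R\rangle$ is non-zero by (\ref{norm}).
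\end{proof}

\subsection{A pair with all three properties}

By (\ref{add}), the braids $\beta$ and $\beta\gamma$ give the same term in $h^7$, while at $N=3$ their terms in $h^8$ differ by $\lambda h^8$. So one of them already gives a pair with all three properties. To name a definite pair, we cancel the unknown term in $h^8$ against a mirror image. Write a bar for the operation of switching all crossings.

\begin{theorem}\label{main}
Let $\theta=\beta\bar\beta^{-1}\gamma$. The genus $2$ mutant knots $K_\theta$ and $K'_\theta$ have different Homfly and Kauffman polynomials, and differ in a Vassiliev invariant of degree $7$. Their Homfly polynomials remain different when $v=s^3$.
\end{theorem}

\begin{proof}
Write $D_C(\beta)=\mu h^7+\nu h^8+O(h^9)$, where $\mu=N\langle q_3,q_3\rangle$. Reflection in the plane of the diagram commutes with $\tau$ and replaces $h$ by $-h$. So $D_C(\bar\beta)$ is $D_{\bar C}(\beta)$ with $h$ negated.

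We can pass from $C$ to $\bar C$ by crossing changes, each of which alters $D_C(\beta)$ by $\pm zD_L(\beta)$ for some link $L$. By (\ref{beta}) this alteration is $O(h^8)$ for every $N$. It is $O(h^9)$ for $N=3$, where $q_3=0$. Thus $D_C(\bar\beta)=-\mu h^7+O(h^8)$ for every $N$, and $D_C(\bar\beta)=\nu h^8+O(h^9)$ for $N=3$.

Each of $\beta-1$, $\bar\beta-1$ and $\gamma-1$ lies in $I^7$, so (\ref{add}) gives
\[D_C(\theta)=D_C(\beta)-D_C(\bar\beta)+D_C(\gamma)+O(h^{14}).\]
For every $N$ this is $2\mu h^7+O(h^8)$, and the proof of theorem \ref{kauffman} then gives the first statement. For $N=3$ it is $\lambda h^8+O(h^9)$, which is non-zero by theorem \ref{sl3}.
\end{proof}

\begin{remark}
The proof applies to every choice of crossings in $C$, and with $\gamma$ replaced by $\gamma^k$ for any $k\ne0$. The leading coefficient at $N=3$ is then $k\lambda$, so there are infinitely many such pairs.
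\end{remark}

\end{document}
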